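\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Existence of the Nucleon and an Exact Sigma Commutator Sum Rule in the Approximating Chiral Quark Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the mean-field hedgehog baryon of the quark sigma model, allowing for the gradient term of Broniowski and Golli (the A-term) and for higher-order mesonic interactions. For a positive mesonic kinetic energy we prove that a bound, self-consistent hedgehog of least energy exists in an explicit parameter region. This region contains quark masses of 450--500 MeV at the usual sigma masses. For every solution we derive an exact relation between the sigma commutator and the hedgehog mass. It yields a lower bound on the sigma commutator in closed form. The bound excludes the values published for $m_\sigma=441$ MeV as long as $\sigma^2+\boldsymbol\pi^2\le2f_\pi^2$.
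\end{abstract}
\maketitle

\section{Introduction}

Perturbation theory in QCD does not reach the structure of the nucleon, and effective models with spontaneously broken chiral symmetry are used in its place. The simplest is the linear sigma model [1]. Birse and Banerjee [2] and Kahana, Ripka and Soni [3] coupled it to three valence quarks and described the nucleon as a hedgehog soliton. A persistent difficulty is the sigma commutator $\sigma_{\pi N}$. Ref.~[2] gives 92 MeV, while pion-nucleon data give $59.1\pm3.5$ MeV [4].

Several changes of the mesonic sector have been tried. Broniowski and Golli [5] obtained an additional gradient term, the A-term, from an underlying quark theory. Abu-Shady [6] calculated nucleon properties with this term. He reported $\sigma_{\pi N}=69$--85 MeV at $m_\sigma=441$ MeV and 56--71 MeV at $m_\sigma=900$ MeV, and attributed a reduction of about 30\% to the A-term. Higher-order potentials were later used for the same purpose [7].

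These results are numerical. Analytically, the tree-level formula $\sigma_{\pi N}=m_\pi^2M_N/m_\sigma^2$ is known for a point nucleon, and the meson cloud is known to add to it [8, 9]. Le Treust [10] proved that quarks coupled to a purely scalar field form solitons at sufficiently large coupling. We know of no existence proof that includes the pion field, and of no rigorous bound on $\sigma_{\pi N}$ in terms of the parameters of these soliton models. The aim of this paper is to give both.

Section II defines the model. Section III contains the existence theorem (Theorem 1), the sum rule (Theorem 2) and the bound (Theorem 3). Section IV compares them with other work.

\section{Approximating Quark Sigma Model}

Write $\phi=(\sigma,\boldsymbol\pi)$, $R=|\phi|$ and $f=f_\pi$. We take the vacuum at $\phi_0=(f,\mathbf 0)$, opposite in sign to Ref.~[6], and put $\xi=\phi-\phi_0$. The quark mass is $m=gf$. The Lagrangian density is [5]
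\begin{equation}
L=\overline\Psi\left[i\gamma^\mu\partial_\mu-g(\sigma+i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi)\right]\Psi+\tfrac12(\partial_\mu\phi)^2+\tfrac12A(R^2)(\phi\cdot\partial_\mu\phi)^2-U, \tag{2-1}
\end{equation}
\begin{equation}
U=V(R^2)+\tfrac12m_\pi^2|\xi|^2 . \tag{2-2}
\end{equation}
We assume throughout that $m_\pi>0$, that $A$ is $C^1$, and that $V$ is $C^3$ with
\begin{equation}
V\ge0,\qquad V(f^2)=0,\qquad V'''\ge0,\qquad \lambda^2:=2V''(f^2)>0 . \tag{2-3}
\end{equation}
The curvature of $U$ in the $\sigma$ direction is
\begin{equation}
\bar m_\sigma^2=2\lambda^2f^2+m_\pi^2=\left[1+f^2A(f^2)\right]m_\sigma^2 . \tag{2-4}
\end{equation}
The model of Refs.~[5, 6] has $A=A_0$ constant and $V=\frac14\lambda^2(R^2-f^2)^2$. Up to a constant, $U$ is then the usual $\frac14\lambda^2(R^2-\nu^2)^2-m_\pi^2f\sigma$ with $\nu^2=f^2-m_\pi^2/\lambda^2$. Conditions (2-3) also allow a positive multiple of $(R^4-f^4)^2$ to be added, which is the kind of interaction used in Ref.~[7].

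The A-term multiplies the kinetic energy of $R$ by
\[
K(R)=1+R^2A(R^2),
\]
since $|\nabla\phi|^2+A|\phi\cdot\nabla\phi|^2=K|\nabla R|^2+R^2|\nabla(\phi/R)|^2$.

For the hedgehog $\sigma=\sigma(r)$, $\boldsymbol\pi=\hat{\mathbf r}\,h(r)$, the meson energy is $E=E_g+E_U$, where
\begin{equation}
E_g=2\pi\int_0^\infty\left\{r^2\left[\sigma'^2+h'^2+A(\sigma\sigma'+hh')^2\right]+2h^2\right\}dr,\qquad E_U=\int U\,d^3r . \tag{2-5}
\end{equation}
Let $G/r$ and $F/r$ be the upper and lower radial quark components, and put $s=g(\sigma-f)$, $p=gh$. The field equations are
\begin{equation}
G'=\Big(\frac1r-p\Big)G-(\varepsilon+m+s)F,\qquad F'=-\Big(\frac1r-p\Big)F+(\varepsilon-m-s)G, \tag{2-6}
\end{equation}
\begin{equation}
\frac{\delta E}{\delta\sigma(r)}=-3g(G^2-F^2),\qquad \frac{\delta E}{\delta h(r)}=6g\,GF,\qquad \int_0^\infty(G^2+F^2)\,dr=1 . \tag{2-7}
\end{equation}
Let $X$ be the set of hedgehog fields with $\xi\in H^1(\mathbb R^3)$. A \emph{soliton} is a classical solution of (2-6), (2-7) for $r>0$ such that $|\varepsilon|<m$, $\phi\in X$ is bounded, and $\inf_rK(R(r))>0$. Its mass is $M_H=3\varepsilon+E$, and its sigma commutator is
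\begin{equation}
\sigma_{\pi N}=m_\pi^2f\int(f-\sigma)\,d^3r . \tag{2-8}
\end{equation}

A negative constant $A_0$ needs care. It makes $K<0$ for $R^2>1/|A_0|$, and rapid oscillations of $R$ there drive $E$ to $-\infty$. That model has no ground state. In Ref.~[5] the constant is only an approximation near the chiral circle $R=f$. When we need a ground state, we therefore keep $A=A_0$ for $R\le R_*$ and continue by
\begin{equation}
K=1+3A_0R_*^2-2A_0R_*^3/R\qquad(R\ge R_*) . \tag{2-9}
\end{equation}
Then $K$ is $C^1$, and both $K$ and $d(RK)/dR$ are at least $1+3A_0R_*^2$ everywhere. Theorems 2 and 3 hold with or without this continuation.

\section{Analytic Calculations}

\subsection{The quark field}

We use the Pr\"ufer variables [11] $G=\sqrt n\cos(\chi/2)$, $F=\sqrt n\sin(\chi/2)$. Equation (2-6) becomes
\begin{equation}
\frac{\chi'}2+\frac{\sin\chi}r+(m+s)\cos\chi-p\sin\chi=\varepsilon, \tag{3-1}
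\end{equation}
together with $n'/2n=(1/r-p)\cos\chi-(m+s)\sin\chi$. Variations therefore obey
\begin{equation}
(n\,\delta\chi)'=2n\,(\delta\varepsilon-\delta s\cos\chi+\delta p\sin\chi). \tag{3-2}
\end{equation}

For $\phi\in X$ and $v=s$ or $p$, the Schwarz inequality gives
\begin{equation}
r\,v(r)^2\le\int_0^\infty t^2v'^2dt,\qquad \Big(\int_L^\infty|v|\,dr\Big)^2\le\frac1L\int_0^\infty r^2v^2dr . \tag{3-3}
\end{equation}
Hence $s,p\in L^1(0,\infty)$. Weak convergence in $X$ implies uniform convergence on compact subintervals of $(0,\infty)$. By (3-3) it also implies convergence of $s$ and $p$ in $L^1$.

For $L^1$ potentials the usual Volterra equations define two solutions of (2-6). The solution regular at the origin has an angle $\chi_L$ with $\chi_L(0)=0$. For $|\varepsilon|<m$, the exponentially decaying solution has an angle $\chi_R$ with $\chi_R(\infty)=\arccos(\varepsilon/m)$. Both depend smoothly on $(\varepsilon,s,p)\in\mathbb R\times L^1\times L^1$.

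Put $D(\varepsilon)=\chi_L(r_0)-\chi_R(r_0)$ for a fixed $r_0>0$. Its sign does not depend on $r_0$, because solutions of (3-1) cannot cross. By (3-2), $\partial D/\partial\varepsilon>0$. We define the \emph{valence level} by
\[
\varepsilon(\phi)=\inf\{\varepsilon\in(-m,m):D(\varepsilon)\ge0\},
\]
with $\varepsilon(\phi)=m$ if the set is empty. Since $D$ is continuous and strictly increasing, $\varepsilon(\phi)$ is continuous under weak convergence in $X$.

If $|\varepsilon(\phi)|<m$, then $D$ vanishes there and $\varepsilon(\phi)$ is an eigenvalue. The implicit function theorem and (3-2) give, for the normalized state,
\begin{equation}
\delta\varepsilon=\int_0^\infty\left[(G^2-F^2)\,\delta s-2GF\,\delta p\right]dr . \tag{3-4}
\end{equation}
Any bound state with nodeless $G$ has $|\chi_L|<\pi$ and hence $D=0$. Our valence level is thus the orbital used in numerical work.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\phi\in X$.}

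\emph{(a) Let $|\varepsilon|<m$, and let $\chi\in C^1[0,\infty)$ satisfy $\chi(0)=0$ and $\chi(\infty)>\arccos(\varepsilon/m)$. If the left side of (3-1) is at most $\varepsilon$ for all $r$, then $\varepsilon(\phi)<\varepsilon$.}

\emph{(b) If $\varepsilon=\varepsilon(\phi)<m$, then $\chi_L$ takes every value in $[0,\arccos(\varepsilon/m))$.}

\medskip\noindent\emph{Proof.} (a) Where $d=\chi-\chi_L$ is positive,
\[
d'\le2(m+|s|+|p|)\,d-\frac2r(\sin\chi-\sin\chi_L).
\]
Near $r=0$ both angles are small, so the last term is negative. Away from $r=0$ it is bounded by a multiple of $d$. Gronwall's inequality gives $\chi_L\ge\chi$. Thus $\chi_L>\chi_R$ at large $r$, and $D(\varepsilon)>0$.

(b) If $\varepsilon(\phi)>-m$, then $\chi_L=\chi_R$ and the claim is clear. Let $\varepsilon(\phi)=-m$ and fix $\chi_1\in(0,\pi)$. For $\varepsilon$ slightly above $-m$ we have $D(\varepsilon)>0$, so $\chi_L$ reaches $\chi_1$ at a first radius, where $\chi_L'\ge0$. At that radius (3-1) gives
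\[
0\le\varepsilon-m\cos\chi_1+|s|+|p| .
\]
Since $s,p\to0$ at infinity, this radius stays bounded as $\varepsilon\to-m$. By continuity $\chi_L$ also reaches $\chi_1$ at $\varepsilon=-m$. \hfill$\square$

\subsection{The scalar and pion fields}

We first estimate the meson energy needed to lower the valence level by a given amount.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\phi\in X$, $e=\varepsilon(\phi)/m$, $0<\kappa\le1$ and $\mu>0$. Then}
\begin{equation}
\frac12\int\left(\kappa|\nabla\phi|^2+\mu^2|\xi|^2\right)d^3r\ \ge\ \frac2{g^2}\left(843\,\kappa^{3/2}\mu m\right)^{1/2}(1-e)^{3/2}. \tag{3-5}
\end{equation}
\emph{If $e=-1$ and $K\ge\kappa$, then}
\begin{equation}
E\ \ge\ m\left(\frac{15\pi^2\kappa}{g^2}+\frac{27\pi^2\lambda^2}{2g^4}\right). \tag{3-6}
\end{equation}

\noindent\emph{Proof.} We may assume $e<1$. Put
\[
\|v\|_k^k=\int_0^\infty r^2|v|^kdr,\qquad T_l[v]=\int_0^\infty\left[r^2v'^2+l(l+1)v^2\right]dr,
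\]
so that $\int|\nabla\phi|^2d^3r=4\pi g^{-2}(T_0[s]+T_1[p])$.

\emph{Step 1: Sobolev inequalities.} We have
\begin{equation}
T_l[v]\ge3(\pi/16)^{2/3}(2l+1)^{4/3}\|v\|_6^2 . \tag{3-7}
\end{equation}
For $l=0$ this is the sharp Sobolev inequality [12]. For $l>0$ we follow Ref.~[13]. The substitution $v=r^{-1/2}y(\tau)$, $\tau=\ln r$, gives $T_l=\int[\dot y^2+(l+\frac12)^2y^2]d\tau$ and $\|v\|_6^6=\int y^6d\tau$. Rescaling $\tau$ by $2l+1$ reduces the claim to $l=0$.

Combining (3-7) with $\|v\|_4^8\le\|v\|_2^2\|v\|_6^6$ and $(a+b)^4\ge\frac{256}{27}a^3b$, we obtain
\begin{equation}
\kappa T_l[v]+\mu^2\|v\|_2^2\ge(2l+1)\,\kappa^{3/4}(\pi\mu)^{1/2}\|v\|_4^2 . \tag{3-8}
\end{equation}

\emph{Step 2: the rotation of the quark angle.} Take $\chi=\chi_L$ at $\varepsilon=\varepsilon(\phi)$. For any $q>0$, (3-1) and the Schwarz inequality give
\[
(s^2+qp^2)^{1/2}\left(\cos^2\chi+q^{-1}\sin^2\chi\right)^{1/2}\ge\frac{\chi'}2+\frac{\sin\chi}r+m(\cos\chi-e).
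\]
Where $\chi'\ge0$ and $0<\chi<\arccos e$, the three terms on the right are nonnegative. Call them $a,b,c$. The inequality of arithmetic and geometric means gives
\[
(a+b+c)^4\ge64\,ab^2c,\qquad (a+b+c)^6\ge432\,ab^2c^3 .
\]
The factor $r^{-2}$ in $b^2$ cancels the weight $r^2$ in the norm. The factor $\chi'$ turns the radial integral into an integral over $\chi$, which covers the whole interval by Lemma 1(b). Using also Minkowski's inequality, we find for $k=4,6$
\begin{equation}
\left(\|s\|_k^2+q\|p\|_k^2\right)^{k/2}\ge C_k\,m^{k-3}\int_0^{\arccos e}\frac{\sin^2\chi\,(\cos\chi-e)^{k-3}}{(\cos^2\chi+q^{-1}\sin^2\chi)^{k/2}}\,d\chi, \tag{3-9}
\end{equation}
with $C_4=32$ and $C_6=216$.

\emph{Step 3: proof of (3-5).} For $k=4$ and $q=3$ the integral in (3-9) is
\[
J(e)=\int_e^1(t-e)\,\omega(t)\,dt,\qquad \omega(t)=\frac{9\sqrt{1-t^2}}{(1+2t^2)^2}.
\]
We claim that $\omega\ge5.1(1-t)$ on $[0,1]$. It suffices to show that
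\[
Q(t)=\frac{(1-t)(1+2t^2)^4}{1+t}\le3.11 .
\]
The sign of $Q'$ is opposite to that of $8t^3+2t^2-8t+1$. This convex cubic is positive at $0$, negative at $0.8$ and positive at $0.803$. The maximum of $Q$ is therefore either $Q(0)=1$ or is attained in $(0.8,0.803)$, where $Q<2.29^4/9<3.06$. This proves the claim, and so $J(e)\ge0.85(1-e)^3$ for $e\ge0$.

The function $\omega$ is even and $\int_{-1}^1\omega\,dt=3\sqrt3\,\pi/2>8$. Hence, for $0\le e\le1$,
\[
J(-e)-J(e)\ge8e\ge(1+e)^3-(1-e)^3 .
\]
Thus $J(e)\ge0.85(1-e)^3$ on all of $[-1,1]$. By (3-8) and (3-9), the left side of (3-5) is at least $2\pi g^{-2}\kappa^{3/4}(32\pi\mu mJ)^{1/2}$. Since $32\cdot0.85\,\pi^3>843$, (3-5) follows.

\emph{Step 4: proof of (3-6).} For $e=-1$, $k=6$ and $q=3^{4/3}$, the terms odd in $\cos\chi$ drop out of (3-9). The substitution $t=\tan\chi$ gives the value $\frac{9\pi}8(3q+4)$ for the integral. By (3-7),
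\[
T_0[s]+T_1[p]\ge3\pi m\left[\tfrac{243}{256}(3q+4)\right]^{1/3}>\tfrac{15}2\pi m .
\]
Hence $E_g\ge15\pi^2\kappa m/g^2$.

Next let $z=\max(gR-m,0)$. At $\varepsilon=-m$, (3-1) gives $z\ge\chi'/2+\sin\chi/r$. We argue as in Step 2 with $(a+b)^3\ge\frac{27}4ab^2$:
\begin{equation}
\|z\|_3^3\ge\frac{27}8\int_0^\pi\sin^2\chi\,d\chi=\frac{27\pi}{16}. \tag{3-10}
\end{equation}
For $R\ge f$, (2-3) implies
\[
V\ge\frac{\lambda^2}4(R^2-f^2)^2=\frac{\lambda^2}{4g^4}z^2(z+2m)^2\ge\frac{2\lambda^2m}{g^4}z^3 .
\]
Hence $E_U\ge27\pi^2\lambda^2m/(2g^4)$. \hfill$\square$

\medskip\noindent\textbf{Theorem 1.} \emph{Let $K\ge\kappa$ everywhere, with $0<\kappa\le1$, and suppose that}
\begin{equation}
g^2\ge21.27+21.85\,\frac{m_\pi^2}{m^2},\qquad \frac{4g^4}{\pi^2}\le10\kappa g^2+9\lambda^2 . \tag{3-11}
\end{equation}
\emph{Then $3\varepsilon(\phi)+E[\phi]$ attains its minimum on $X$. Every minimizer is a soliton, and}
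\begin{equation}
M_H\le\frac35m+\frac m{g^2}\left(51.04+52.42\,\frac{m_\pi^2}{m^2}\right)<3m . \tag{3-12}
\end{equation}

\noindent\emph{Proof. Step 1: binding.} Take $\sigma=f\cos\theta$ and $h=f\sin\theta$, with
\[
\sin\frac\theta2=\frac1{\cosh x},\qquad\cos\frac\theta2=\tanh x,\qquad x=\frac ra,\qquad a=\frac{15}{11m}.
\]
This is the kink profile used for skyrmions in Ref.~[14]. As a trial quark angle take $\chi=2\arctan(x/2)$. The left side of (3-1) equals
\[
-m+\frac m{1+x^2/4}\left[\frac{11}{10}+\frac{2(\sinh x-x/2)^2}{\cosh^2x}\right].
\]
It is at most $m/5$ exactly when
\[
(1+3x^2)\cosh^2x-20(\sinh x-x/2)^2\ge0 .
\]
Put $c_j=2^{2j-1}/(2j)!$. For $j\ge2$ the coefficient of $x^{2j}$ in this function is $3c_{j-1}-19c_j+20/(2j-1)!$. It vanishes for $j=2$. It is positive for $j\ge3$, since then $c_{j-1}/c_j\ge15/2$. The function is therefore at least $1-x^2+\frac{29}{90}x^6$. This is positive, because $1-t+t^3/4\ge1-4/(3\sqrt3)>0$ for $t\ge0$. Lemma 1(a) gives $\varepsilon(\phi)<m/5$.

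The A-term and $V$ vanish on the chiral circle. Using $\int_0^\infty x^2\cosh^{-2}x\,dx=\pi^2/12$, we find
\[
E_g=\frac{2\pi}3(\pi^2+8)f^2a,\qquad E_U=\frac{2\pi^3}3m_\pi^2f^2a^3 .
\]
So the infimum obeys the first inequality in (3-12). The second follows from the first condition in (3-11).

\emph{Step 2: a minimizer.} We have $\varepsilon(\phi)\ge-m$ and $E\ge\frac12\int(\kappa|\nabla\phi|^2+m_\pi^2|\xi|^2)d^3r$. A minimizing sequence is thus bounded in $X$ and has a weakly convergent subsequence. The integrand of $E$ is nonnegative, continuous in the fields and convex in their derivatives, so $E$ is weakly lower semicontinuous. Since $\varepsilon(\phi)$ is weakly continuous, the limit is a minimizer.

\emph{Step 3: the level lies inside the gap.} If $\varepsilon(\phi)=m$, the total energy is at least $3m$. If $\varepsilon(\phi)=-m$, then (3-6) and the second condition in (3-11) give $E\ge6m$, and the total energy is again at least $3m$. Both cases contradict Step 1. Hence (3-4) applies, and variations supported in $r>0$ give (2-7). These are nondegenerate ordinary differential equations, so $\phi$ is $C^2$ for $r>0$.

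\emph{Step 4: boundedness.} Write $\sigma=R\cos\theta$, $h=R\sin\theta$ and $N(r)=\int_0^rn\,dt$. Where $R>f$ we have $\partial U/\partial R>0$, and the equation for $R$ gives
\[
\sqrt K\,(r^2\sqrt KR')'=R(r^2\theta'^2+2\sin^2\theta)+r^2\frac{\partial U}{\partial R}+\frac{3g}{4\pi}n\cos(\theta+\chi)\ge-\frac{3g}{4\pi}n .
\]
Thus $r^2\sqrt KR'+3gN/(4\pi\sqrt\kappa)$ is nondecreasing on each maximal interval where $R>f$. Its limit at the left endpoint is nonnegative. Indeed $R'\ge0$ at a positive endpoint, and a negative limit at $r=0$ would make $E_g$ infinite. So $R'\ge-3gN/(4\pi\kappa r^2)$ on the interval. Integrating to the right endpoint gives
\begin{equation}
R\le f+\frac{3g}{4\pi\kappa}\int_0^\infty\frac nr\,dr . \tag{3-13}
\end{equation}
This is finite because $n=O(r^2)$ at the origin. \hfill$\square$

\medskip\noindent\textbf{Corollary.} \emph{If (3-11) holds with some $\kappa<1$, there is $a_0>0$ such that the model with $A\equiv A_0$ has a soliton obeying (3-12) for every $A_0>-a_0$.}

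\medskip\noindent\emph{Proof.} For $A_0\ge0$ this is Theorem 1. For any $K\ge\kappa$, a minimizer has $E<6m$. By (3-3) and the Volterra equation at the origin, there is then a $\delta>0$, independent of $K$, such that $n/r^2$ stays within a factor of two of its value at the origin for $r\le\delta$. Since $\int n\,dr=1$, (3-13) gives $R<R_*$ with $R_*$ independent of $K$. Take $a_0=(1-\kappa)/(3R_*^2)$ and apply Theorem 1 to the continuation (2-9). The minimizer never enters the region where $A\ne A_0$. \hfill$\square$

\subsection{Properties of the Nucleon}

The next two results hold whether or not the soliton minimizes the energy. Define
\[
\Delta=\frac12\int R\,\frac{dK}{dR}\,|\nabla R|^2d^3r,\qquad \Xi(t)=2tV'(t)-4V(t)-\lambda^2f^2(t-f^2).
\]
For constant $A$, $\Delta$ is twice the energy of the A-term. We have $\Xi(f^2)=\Xi'(f^2)=0$ and $\Xi''=2tV'''$. Hence $\Xi\ge0$, and $\Xi\equiv0$ for the quartic potential.

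\medskip\noindent\textbf{Theorem 2.} \emph{Every soliton satisfies}
\begin{equation}
\sigma_{\pi N}=\frac{m_\pi^2}{\bar m_\sigma^2}\left[M_H+\Delta+\int\Xi(R^2)\,d^3r+\frac{\bar m_\sigma^2-3m_\pi^2}2\int|\xi|^2d^3r\right]. \tag{3-14}
\end{equation}

\noindent\emph{Proof.} We first check convergence. At large $r$, $\xi$ is small, $\xi\cdot\partial U/\partial\phi\ge\frac12m_\pi^2|\xi|^2$, and $n$ decays exponentially. Test (2-7) with $\zeta^2\min(\exp(br),\Lambda)\,\xi$, where $\zeta(r)$ vanishes for small $r$ and equals one for large $r$. If $\zeta$ is supported far enough out and $b>0$ is small, the terms of order $b|\xi||\nabla\phi|$ and $|\xi||\nabla\phi|^2$ are absorbed by the positive quadratic terms. Letting $\Lambda\to\infty$ gives
\[
\int\exp(br)\left(|\nabla\phi|^2+|\xi|^2\right)d^3r<\infty .
\]
In particular $\xi$ is integrable.

We now combine two virial identities; for relations of this kind see Ref.~[15]. Let $\mathcal E_g(r)$ be the radial density of $E_g$. Put $j=g\sigma(G^2-F^2)-2ghGF$ and $Y=\int_0^\infty j\,dr$.

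The Hamiltonian function of the radial equations is
\[
H=\mathcal E_g-8\pi h^2-4\pi r^2U-3\left(2GF/r+j-\varepsilon n\right).
\]
Its derivative is minus the explicit $r$-derivative of the radial Lagrangian. This gives
\[
(rH)'=-\mathcal E_g-12\pi r^2U-3j+3\varepsilon n .
\]
Both $H$ and $(rH)'$ are integrable, so $rH$ tends to zero at both ends. Therefore
\begin{equation}
3\varepsilon=3Y+E_g+3E_U . \tag{3-15}
\end{equation}

Next multiply the two meson equations by $\sigma$ and $h$ and add them:
\[
4\pi(r^2KRR')'=2\mathcal E_g+2\pi r^2R\frac{dK}{dR}R'^2+4\pi r^2\phi\cdot\frac{\partial U}{\partial\phi}+3j .
\]
The right side is integrable, so $r^2KRR'$ has limits at both ends. The limit at zero vanishes because $\int r^2R'^2dr<\infty$. The limit at infinity vanishes by the exponential estimate. Therefore
\begin{equation}
3Y+2E_g+\Delta+\int\phi\cdot\frac{\partial U}{\partial\phi}\,d^3r=0 . \tag{3-16}
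\end{equation}

Eliminating $Y$ between (3-15) and (3-16) gives
\[
M_H+\Delta=\int\Big(4U-\phi\cdot\frac{\partial U}{\partial\phi}\Big)d^3r .
\]
Finally, $R^2-f^2=|\xi|^2-2f(f-\sigma)$ and $\phi\cdot\xi=|\xi|^2-f(f-\sigma)$ imply
\[
4U-\phi\cdot\frac{\partial U}{\partial\phi}=\bar m_\sigma^2f(f-\sigma)-\tfrac12(\bar m_\sigma^2-3m_\pi^2)|\xi|^2-\Xi(R^2).
\]
With (2-8) this is (3-14). \hfill$\square$

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\bar m_\sigma^2>2m_\pi^2$ and $0<\kappa\le1$. Consider a soliton with its quarks in the valence level, along which $d(RK)/dR\ge\kappa$. Then}
\begin{equation}
\sigma_{\pi N}\ \ge\ \frac{m_\pi^2}{\bar m_\sigma^2}\left[3m-\frac{g^4m^2}{843\,\kappa^{3/2}\sqrt{\bar m_\sigma^2-2m_\pi^2}}\right]. \tag{3-17}
\end{equation}

\noindent\emph{Proof.} In $E_g+\Delta$ the coefficient of $\frac12|\nabla R|^2$ is $d(RK)/dR$. Hence $E_g+\Delta\ge\frac\kappa2\int|\nabla\phi|^2d^3r$. Insert $M_H=3\varepsilon+E_g+E_U$ in (3-14) and drop $V+\Xi\ge0$. With $\mu^2=\bar m_\sigma^2-2m_\pi^2$ and $x=1-\varepsilon/m$, Lemma 2 gives
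\[
\frac{\bar m_\sigma^2}{m_\pi^2}\,\sigma_{\pi N}\ge3\varepsilon+\frac12\int\left(\kappa|\nabla\phi|^2+\mu^2|\xi|^2\right)d^3r\ge3m-3mx+Bx^{3/2},
\]
where $B^2=4\cdot843\,\kappa^{3/2}\mu m/g^4$. The minimum over $x\ge0$ is $3m-4m^3/B^2$. \hfill$\square$

\subsection{Discussion of Results}

We use $f=93$ MeV and $m_\pi=139.6$ MeV. Our numbers are evaluations of the formulas above; no field equation has been solved numerically.

For constant $A$ we have $d(RK)/dR=1+3A_0R^2$. If $A_0\ge0$, which includes the original model, Theorem 3 holds with $\kappa=1$ and no condition on the fields. Ref.~[6] uses $f^2A_0=-0.02$ at $m_\sigma=441$ MeV and $f^2A_0=-0.03$ at $m_\sigma=900$ MeV. For solitons with $R^2\le2f^2$ we may take $\kappa=0.88$ and $\kappa=0.82$, respectively. With the continuation (2-9) at $R_*^2=2f^2$, these values hold for all fields.

\emph{Existence.} The two parameter sets have $\lambda^2=9.89$ and $44.3$. The first condition in (3-11) holds for $m\ge450$ MeV, and the second holds in both cases for $m\le500$ MeV. So the continued model has a bound hedgehog ground state throughout $450\le m\le500$ MeV. This range includes the value $m=462$ MeV preferred in Ref.~[6], where (3-12) gives $M_H<1323$ MeV against $3m=1386$ MeV. Theorem 1 also covers the model of Ref.~[2] as it stands ($A=0$, $m=500$ MeV, $m_\sigma=1200$ MeV).

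\emph{Sigma commutator.} Table I compares Theorem 3 with Ref.~[6].

\medskip\noindent\textbf{Table I.} Sigma commutator at $m_\sigma=441$ MeV, $f^2A_0=-0.02$ and $\kappa=0.88$. All quantities are in MeV.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$m$ & 400 & 420 & 440 & 462 & 480\\\hline
Lower bound (3-17) & 102.0 & 101.1 & 98.3 & 92.6 & 85.5\\\hline
Ref.~[6] & 69 & 76 & 81 & 84 & 85\\\hline
\end{tabular}
\end{center}

All five published values lie below the bound, the last only marginally. They cannot belong to solutions of the field equations with $R^2\le2f^2$. The profiles displayed in Ref.~[6] are described there as staying near $R=f$. That paper prints $4f^2$ in the denominator of $\lambda^2$, where Ref.~[5] has $2f^2$. Taking the printed formula literally raises every entry of the bound, the smallest becoming 97 MeV.

At $m_\sigma=900$ MeV the bound is only 27--29 MeV, and it does not contradict Ref.~[6].

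The bound also limits what other potentials can achieve. For $\kappa\ge0.88$ and every $V$ obeying (2-3),
\begin{equation}
\sigma_{\pi N}>63\ \text{MeV}\qquad\text{if}\quad400\le m\le480\ \text{MeV},\quad400\le\bar m_\sigma\le550\ \text{MeV}. \tag{3-18}
\end{equation}
To see this, write the bracket in (3-17) as $m(3-y)$. In this region $y<1.41$ and $\bar m_\sigma^2/\mu^2<1.33$. Thus $y(2+\bar m_\sigma^2/\mu^2)<6$, which makes the bound decreasing in $\bar m_\sigma$. It is also concave in $m$. It therefore suffices to evaluate it at $\bar m_\sigma=550$ MeV, where $m=400$ and $480$ MeV give 67.4 and 63.2 MeV. With such a light sigma meson, no potential in the class reaches the empirical interval $59.1\pm3.5$ MeV.

\section{Comparison With Other Models}

\emph{Point nucleon.} The first term of (3-14) is the tree-level formula [8], with the nucleon mass replaced by the full hedgehog mass. The remaining terms are the complete mean-field correction. They give an exact form, for the hedgehog, to the cloud contribution discussed in Refs.~[8, 9].

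\emph{Original sigma model.} For $A=0$, quartic $V$ and $m_\sigma^2>3m_\pi^2$, Theorem 2 and $U\ge\frac12m_\pi^2|\xi|^2$ give
\[
\frac{m_\pi^2}{m_\sigma^2}M_H<\sigma_{\pi N}\le\frac{m_\pi^2}{m_\sigma^2}M_H+\Big(1-\frac{3m_\pi^2}{m_\sigma^2}\Big)E_U .
\]
For this model at $m_\sigma=600$ MeV, Ref.~[7] lists $M_H=1068.67$ MeV, $E_U=114.0$ MeV and $\sigma_{\pi N}=127$ MeV. The last value lies inside the resulting interval of 58--153 MeV. It also indicates that (3-17), which gives about 57 MeV there, is far from saturated.

\emph{Soliton bag model.} The proof in Ref.~[10] uses the symmetry of the Dirac spectrum in a scalar field. The hedgehog pion field destroys this symmetry, and the valence level can pass through zero. Lemmas 1 and 2 replace that argument and give explicit couplings.

Lemma 2 is related to the Keller-type estimates for Dirac operators in Refs.~[16, 17], and (3-10) is a radial analogue of the zero-mode criterion of Frank and Loss [18]. Our estimate treats the scalar and pseudoscalar fields together and uses the $p$-wave character of the pion.

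\section{Conclusion}

The quark sigma model with a positive kinetic coefficient has a bound hedgehog ground state under the explicit conditions (3-11). The sigma commutator of any soliton obeys the exact relation (3-14), which leads to the bound (3-17). With a light sigma meson, neither a weak A-term nor higher-order interactions of the class (2-3) bring it down to the empirical value.

Several questions remain open. Minimality is proved only among hedgehogs, and existence is not proved for the quark masses 400--440 MeV. For a strictly constant negative $A_0$ we obtain existence only when $|A_0|$ is small, and we have not shown that this covers $f^2A_0=-0.02$ or $-0.03$. We give no new values for $g_A$, $g_{\pi NN}$ or the magnetic moments.

\section{References}
\begin{enumerate}
\item M. Gell-Mann and M. L\'evy, Nuovo Cimento \textbf{16}, 705 (1960).
\item M. C. Birse and M. K. Banerjee, Phys. Rev. D \textbf{31}, 118 (1985).
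\item S. Kahana, G. Ripka and V. Soni, Nucl. Phys. A \textbf{415}, 351 (1984).
\item M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Mei\ss ner, High-precision determination of the pion-nucleon $\sigma$-term from Roy-Steiner equations, arXiv:1506.04142.
\item W. Broniowski and B. Golli, Approximating chiral quark models with linear $\sigma$-models, Nucl. Phys. A \textbf{714}, 575 (2003).
\item M. Abu-Shady, Nucleon properties from approximating chiral quark sigma model, arXiv:0912.3576.
\item M. Abu-Shady, Improved nucleon properties in the extended quark sigma model, arXiv:1308.0809.
\item M. C. Birse, Chiral symmetry in nuclei: partial restoration and its consequences, arXiv:nucl-th/9406029, Secs.~2.2 and 2.3.
\item M. C. Birse and J. A. McGovern, Phys. Lett. B \textbf{292}, 242 (1992).
\item L. Le Treust, A variational study of some hadron bag models, arXiv:1207.1017.
\item J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer (1987).
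\item G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. \textbf{110}, 353 (1976).
\item V. Glaser, A. Martin, H. Grosse and W. Thirring, in \emph{Studies in Mathematical Physics}, Princeton University Press (1976), p.~169.
\item P. M. Sutcliffe, Skyrmions from kinks, Phys. Lett. B \textbf{292}, 104 (1992).
\item J. Rafelski, Phys. Rev. D \textbf{16}, 1890 (1977).
\item J. Dolbeault, D. Gontier, F. Pizzichillo and H. Van Den Bosch, Keller and Lieb-Thirring estimates of the eigenvalues in the gap of Dirac operators, arXiv:2210.03091.
\item D. Gontier and H. Van Den Bosch, The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials, arXiv:2610.36240.
\item R. L. Frank and M. Loss, A sharp criterion for zero modes of the Dirac equation, arXiv:2201.03610.
\end{enumerate}

\end{document}
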